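\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fq}{\mathfrak q}
\newcommand{\br}{\langle}
\newcommand{\kt}{\rangle}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Exponential Concentration and Smooth Convergence]{Short Proofs of Exponential Concentration and of Smooth Convergence to $\Z_2$-Harmonic Spinors}
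\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Parker's concentration theorem for Dirac operators $D+\e^{-1}\cA$ with fixed degeneracy, of its non-linear extension, and of his theorem on smooth convergence of generalized Seiberg-Witten solutions to $\Z_2$-harmonic spinors. The first two follow from one weighted $L^2$ estimate, which gives the optimal rate of decay.

The third follows from a scalar maximum principle for the moment map, which requires no choice of gauge and treats all four systems at once. It also removes the extra Sobolev hypothesis previously imposed for the $\mathrm{SL}(2,\C)$ anti-self-dual equations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $D$ be a Dirac operator on a Riemannian manifold $(Y,g)$ of dimension $n$, with symbol $\sigma$. If a bundle map $\cA$ satisfies
\begin{equation}\label{conc}
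\cA^\star\sigma(\xi)=\sigma(\xi)^\star\cA\qquad\text{for all }\xi\in T^\star Y,
\end{equation}
then $D+\e^{-1}\cA$ is called a {\bf concentrating Dirac operator}. The prototype is Witten's deformation of the de Rham complex \cite{Witten}. The general condition was studied by Prokhorenkov--Richardson \cite{PR} and Maridakis \cite{Mar}. Parker \cite{Parker} allowed $\cA$ to vanish on a parallel subbundle, and showed that the complementary components of a solution decay exponentially away from the set where $\cA$ drops rank.

His motivation was the compactness problem for {\bf generalized Seiberg-Witten equations}. For several such systems, a sequence of solutions with unbounded spinor converges weakly, after renormalization, to a {\bf $\Z_2$-harmonic spinor} off a singular set \cite{T3d,T4d,TU1,HW,WZ}. Parker proved that the convergence is smooth. His argument first improves the Sobolev convergence enough to fix a gauge, and checks case by case that the deformation equation is a non-linear concentrating Dirac equation. It then obtains decay from a Green's function comparison, a dyadic decomposition, the Harnack inequality and a weighted interpolation inequality.

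This article replaces that argument by two independent observations. The first is that \eqref{conc} gives a lower bound for $\e D+\cA$ on $L^2$, and such a bound survives any perturbation that is small in $C^0$. The non-linear theorem then needs no separate proof. The second is that the moment map $\mu$ of a solution $(\Phi,A)$ obeys a scalar differential inequality whose only bad term is $|\nabla_A\Phi|^2|\mu|^2$. This term is cancelled by a barrier built from $|\Phi|^2$ itself. Exponential decay of $\mu$ therefore follows from the uniform convergence of $|\Phi|$ alone, and smooth convergence follows by a short induction.

Several of the tools are borrowed. The weighted estimate is Agmon's method \cite{Agmon}, which Helffer--Sj\"ostrand \cite{HS} applied to Witten's operator. Bochner formulas for the moment map, and the splitting of a spinor along its dominant direction, belong to the compactness theory cited above; a form of Lemma \ref{algebra}(i) is in \cite{WZ}. The maximum principle gives exponential decay for Higgs bundles in work of Mochizuki \cite{Moc}, following Simpson, and for monopoles of large mass in work of Fadel \cite{Fadel}, who also obtains higher derivatives by interpolation. Dividing by a positive supersolution is Bernstein's device, familiar from harmonic maps into small balls \cite{Choi}. What we add is the closed inequality \eqref{key} and its combination with that device.

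Section \ref{s2} treats abstract Dirac operators. Sections \ref{s3}--\ref{s5}, which do not depend on it, prove smooth convergence. Section \ref{s6} connects the two, and Appendix \ref{app} removes an extra hypothesis of \cite{Parker}. No result of \cite{Parker} is used.

\subsection{Main Results}

Let $D=\sigma\circ\nabla:\Gamma(E)\to\Gamma(E')$. Here $E'=E$ is a Clifford module, or $E,E'$ are the two halves of a graded one. Let $\cA:E\to E'$ be continuous and satisfy \eqref{conc}, and let $\cZ$ be the set where its rank is not maximal. The operator has {\bf fixed degeneracy} if over $Y-\cZ$ there is a parallel orthogonal splitting $\fN\oplus\fH$ of the module, preserved by $\sigma$ and $\cA$, with $\fN=\ker\cA$. We assume this throughout. The projection $\pi$ onto $\fH$ then commutes with $D$ and $\cA$. Put
\[
\Lambda(y)=\min\{|\cA v| : v\in\fH_y,\ |v|=1\},
\]
and let $d_\Lambda$ be the distance on $Y-\cZ$ defined by the metric $\Lambda^2g$. We write $L^{k,p}$ for the Sobolev space with $k$ derivatives in $L^p$.

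\begin{thm}\label{A}
Let $K\subset U\Subset Y-\cZ$ with $K$ compact and $U$ open, and suppose $\rho=d_\Lambda(K,\partial U)$ is finite. For each $\theta\in(0,1)$ there are $\delta,\e_0>0$ with the following property. If $\e<\e_0$ and $u\in L^{1,2}(U;\fH)$ satisfies $|(\e D+\cA)u|\le\delta|u|$ pointwise, then
\begin{equation}\label{agmon}
\|u\|_{C^0(K)}\le e^{-\theta\rho/\e}\,\|u\|_{L^2(U)}.
\end{equation}
\end{thm}

For the form of the estimate in \cite{Parker}, let $R_K=\dist(K,\cZ)<\infty$ and $\Lambda_K=\min_K\Lambda$. Choose $\kappa\in(0,1)$ so that the closed $\kappa R_K$-neighborhood $K'$ of $K$ is compact and $\Lambda\ge\kappa\Lambda_K$ on $K'$. Every sufficiently small $\kappa$ will do.

\begin{cor}\label{B}
Suppose that $\fq=\fq_\e$ solves
\begin{equation}\label{nonlinear}
(D+\tfrac1\e\cA)\fq+Q_1(\fq)\pi\fq=f,\qquad\text{where }\pi f=0\text{ and }\e\|Q_1(\fq)\|_{C^0(K')}\to0 .
\end{equation}
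Then for all sufficiently small $\e$, with $C=1$ and $c=\kappa^2/2$,
\begin{equation}\label{parker}
\|\pi\fq\|_{C^0(K)}\le \frac{C}{R_K^{n/2}}\exp\Big(-\frac{c\Lambda_KR_K}{\e}\Big)\|\fq\|_{L^2(K')}.
\end{equation}
\end{cor}

The case $Q_1=0$, $f=0$ is \cite[Theorem 1.1]{Parker}, and the general case is \cite[Corollary 1.2]{Parker}. The latter assumes in addition that $Q_1$ satisfies \eqref{conc} and that $\e\|Q_1\|_{L^{1,n}}\to0$. Both have the larger norm $L^{1,2}$ on the right.

\begin{rem}
One clause of \cite[Theorem 1.1]{Parker} needs correction. The constant $c$ is said there to be independent of $K$, and Example \ref{example} shows that this is false in general. The proof in \cite{Parker} produces a $c$ proportional to the number $c_0$ chosen in its Lemma 2.4, and $\min(c_0,\frac12)$ is an admissible $\kappa$. So Corollary \ref{B} gives a uniform $c$ whenever that proof does. It also does so whenever $Y$ is compact and $\Lambda$ is comparable to a power of $\dist(\cdot,\cZ)$. The rate in \eqref{agmon} is optimal.
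\end{rem}

The application concerns the following systems, with structure group $G$, on an oriented manifold $M$.

\medskip
{\bf Case (I):} two-spinor Seiberg-Witten monopoles, $\dim M=3$ \cite{HW}.

{\bf Case (II):} flat $\mathrm{SL}(2,\C)$ connections, $\dim M=3$ \cite{T3d,WZ}.

{\bf Case (III):} two-spinor Seiberg-Witten monopoles, $\dim M=4$ \cite{TU1}.

{\bf Case (IV):} $\mathrm{SL}(2,\C)$ anti-self-dual connections, $\dim M=4$ \cite{T4d}.
\medskip

\noindent The renormalized equations are written out in \eqref{SW}. In dimension three, $F^+$ and $d^+$ mean $F$ and $d$. Let $(\Phi_i,A_i,\e_i)$ be solutions, smooth up to gauge, with $\e_i\to0$ and with respect to metrics $g_i\to g_0$ in $C^\infty$. We assume that on an open set $\Omega\subset M$,
\begin{equation}\label{hyp}
|\Phi_i|\to|\Phi_0|>0\ \text{ in }C^0_{loc},\qquad
\Phi_i\to\Phi_0\ \text{ in }L^2_{loc},\qquad
A_i\rightharpoonup A_0\ \text{ in }L^{1,2}_{loc}.
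\end{equation}
This is part of what it means to converge to a $\Z_2$-harmonic spinor $(\cZ_0,A_0,\Phi_0)$ in the sense of \cite[Theorem 4.10]{Parker}, with $\Omega=M-\cZ_0$.

\begin{thm}\label{C}
In each of Cases (I)--(IV), assumption \eqref{hyp} implies the following.
\begin{enumerate}
\item[(a)] For each compact $K\subset\Omega$ there are $C,c>0$ such that $\|F^+_{A_i}\|_{C^0(K)}\le Ce^{-c/\e_i}$.
\item[(b)] After gauge transformations, $(\Phi_0,A_0)$ is smooth and $(\Phi_i,A_i)\to(\Phi_0,A_0)$ in $C^\infty_{loc}(\Omega)$. In particular $F^+_{A_0}=0$.
\item[(c)] The linearization at $(\Phi_0/\e,A_0)$ is a concentrating Dirac operator with fixed degeneracy and $\Lambda=|\Phi_0|$. On each smoothly bounded $U\Subset\Omega$, the gauge can be chosen so that, for large $i$, the deformation $\fq_i=(\e_i^{-1}(\Phi_i-\Phi_0),\,A_i-A_0)$ solves \eqref{nonlinear} with $\e_iQ_1(\fq_i)\to0$ in $C^\infty(\overline U)$. Hence $\pi\fq_i$ obeys \eqref{agmon} and \eqref{parker}.
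\end{enumerate}
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.3]{Parker}. In Case (IV) that theorem also assumes convergence of $A_i$ in $L^{1,p}_{loc}$ and of $\Phi_i$ in $L^{2,p}_{loc}$ for some $p>2$, and \cite[Remark 1.4]{Parker} raises the question of closing this gap. Under that assumption Appendix \ref{app} can be skipped.
\end{rem}

\section{Concentrating Dirac Operators}\label{s2}

In this section $\|\cdot\|$ is the norm of $L^2(U)$ and $P=\e D+\cA$.

\begin{proof}[Proof of Theorem \ref{A}]
Fix $\tau<1$ with $\tau^2>\theta$, and set $\delta=\frac18(1-\tau)\min_{\overline U}\Lambda$.

\smallskip
\noindent{\it Step 1: a lower bound.} Choose a smooth $\cA'$ satisfying \eqref{conc} with $|\cA-\cA'|\le\delta$ on $\overline U$. Since \eqref{conc} is linear in $\cA$, this can be done by mollifying in local frames where $\sigma$ is constant and using a partition of unity. By \eqref{conc}, the operator $D^\star\cA'+\cA'^\star D$ has order zero. For compactly supported $v\in L^{1,2}(U;\fH)$, expanding the square therefore gives
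\[
\|(\e D+\cA')v\|^2\ge\|\cA'v\|^2-C\e\|v\|^2 .
\]
Hence, once $C\e\le\delta^2$,
\begin{equation}\label{lower}
\|\Lambda v\|\le\|\cA v\|\le\|Pv\|+3\delta\|v\|.
\end{equation}

\noindent{\it Step 2: the weight.} The function $h=\tau\max\{0,\ \tau\rho-d_\Lambda(\cdot,K)\}$ is Lipschitz and compactly supported in $U$. It equals $\tau^2\rho$ on $K$, and $|dh|\le\tau\Lambda$. For $v=(e^{h/\e}-1)u$,
\[
Pv=e^{h/\e}\sigma(dh)u+(e^{h/\e}-1)Pu,\qquad\text{so}\qquad |Pv|\le\tau\Lambda(|v|+|u|)+\delta|v| .
\]
Now \eqref{lower} gives $(1-\tau)\|\Lambda v\|\le\|\Lambda u\|+4\delta\|v\|$. The last term is at most half of the left side, so $\|e^{h/\e}u\|\le C\|u\|$.

\smallskip
\noindent{\it Step 3: the pointwise bound.} Let $y\in K$. Since $|\e Du|\le C|u|$, dilating $B_\e(y)$ to unit size gives $|Du|\le C|u|$, for a Dirac operator with uniformly bounded coefficients. Finitely many applications of the interior $L^p$ estimate and the Sobolev inequality bound $u$ at the center by its $L^2$ norm. As $h\ge\tau^2\rho-C\e$ on $B_\e(y)$,
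\[
|u(y)|\le C\e^{-n/2}\|u\|_{L^2(B_\e(y))}\le C\e^{-n/2}e^{-\tau^2\rho/\e}\|u\| .
\]
This implies \eqref{agmon} for small $\e$, because $\tau^2>\theta$.
\end{proof}

The constants in this proof are uniform when $g$, $D$ and $\cA$ run through a $C^\infty$-convergent sequence.

\begin{proof}[Proof of Corollary \ref{B}]
Applying $\pi$ to \eqref{nonlinear} shows that $u=\pi\fq$ satisfies $|Pu|\le\e|Q_1(\fq)||u|$. Let $U$ be the open $\kappa R_K$-neighborhood of $K$, so that $\rho\ge\kappa^2\Lambda_KR_K$. Apply Theorem \ref{A} with $\theta=\frac34$. For small $\e$, the spare factor $e^{-\rho/4\e}$ is less than $R_K^{-n/2}$.
\end{proof}

\begin{eg}\label{example}
On $Y=(\R/2\pi\Z)^n$, let $s(x)=\exp(-1/\sin^2x_1)$, $D=d+d^\star$ and $\cA=ds\wedge{}+\iota_{\nabla s}$, restricted to even forms if $n$ is even. Then \eqref{conc} holds, $\fN=0$ and $\Lambda=|s'|$. The function $\fq=e^{-s/\e}$ is a solution with $\|\fq\|_{L^{1,2}(Y)}\le C/\e$.

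For $K=\{x_1=t\}$ with $t>0$ small, $R_K=t$ and $\Lambda_K=s'(t)$. If \eqref{parker} holds as $\e\to0$, even with $\|\fq\|_{L^{1,2}(Y)}$ on the right, then
\[
c\le\frac{s(t)}{t\,s'(t)}=\frac{\sin^3t}{2t\cos t}.
\]
This tends to $0$ with $t$, so no $c>0$ serves for all $K$. For $U=\{t/2<x_1<\pi/4\}$ one has $\rho=s(t)-s(t/2)$ and $\|\fq\|_{L^2(U)}\le Ce^{-s(t/2)/\e}$. Thus \eqref{agmon} fails for every $\theta>1$.
\end{eg}

\section{Generalized Seiberg-Witten Equations}\label{s3}

\subsection{A Common Form for the Four Cases}

In each case the spinor bundle is $\Sigma^+\otimes_\R W$. Here $\Sigma^\pm$ are Clifford bundles of real rank four with a fixed compatible connection, and $\Sigma^+=\Sigma^-$ in dimension three. The bundle $W$ is Euclidean of rank $m$, carries the connection $A$, and has $\mathfrak{so}(W)$ as adjoint bundle.
\begin{itemize}
\item In Cases (I) and (III), $m=2$. The bundle $W$ is a square root of the determinant line of the spin$^c$ structure. The bundle $\Sigma^\pm$ is the real part of the tensor product of the spin bundle with the auxiliary $\mathrm{SU}(2)$ bundle. (These factors may exist only locally, up to a common sign which never matters below.)
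\item In Cases (II) and (IV), $m=3$ and $W$ is the adjoint bundle. In Case (II), $\Sigma^\pm=\Lambda^0\oplus\Lambda^1$. In Case (IV), $\Sigma^+=\Lambda^1$ and $\Sigma^-=\Lambda^0\oplus\Lambda^2_-$.
\end{itemize}

Let $e^j$ be an orthonormal coframe, and let $\gamma(F)=\sum_{j<k}F_{jk}e^je^k$ be the Clifford action of a two-form on $\Sigma^+$. It depends only on $F^+$ and determines $F^+$. These endomorphisms and the identity span a parallel bundle $\HH_M$ of quaternion algebras. For $\phi,\psi\in\Sigma^+$, define $\psi\bar\phi\in\HH_M$ by
\[
\br\psi\bar\phi,z\kt=\br\psi,z\phi\kt\qquad\text{for all }z\in\HH_M .
\]
In a frame $\Sigma^+\cong\HH$ this is the quaternion product.

An orthonormal frame $\nu_1,\dots,\nu_m$ of $W$ gives a spinor components $\Phi_\alpha\in\Sigma^+$. An element $\zeta\in\im\HH_M\otimes\mathfrak{so}(W)$ acts by $(\zeta\Phi)_\alpha=\sum_\beta\zeta_{\alpha\beta}\Phi_\beta$, and we set $|\zeta|^2=\sum|\zeta_{\alpha\beta}|^2$. The symmetric bilinear map dual to this action is
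\begin{equation}\label{mu}
\mu(\Phi,\Psi)_{\alpha\beta}=\tfrac12\im\big(\Phi_\alpha\bar\Psi_\beta+\Psi_\alpha\bar\Phi_\beta\big),\qquad
\br\zeta,\mu(\Phi,\Psi)\kt=\br\zeta\Phi,\Psi\kt .
\end{equation}
So $\mu(\Phi)=\mu(\Phi,\Phi)$ is the moment map, up to a constant factor that we absorb into $\e$. All four systems read
\begin{equation}\label{SW}
D_A\Phi=0,\qquad \e^2\gamma(F_A)=\mu(\Phi).
\end{equation}
The sign is the usual one in Seiberg-Witten theory, for which the Weitzenb\"ock formula becomes
\begin{equation}\label{weitz}
\nabla^\star\nabla\Phi+\mathcal R\Phi+\e^{-2}\mu(\Phi)\Phi=0 .
\end{equation}
Here $\nabla=\nabla_A$, and $\mathcal R$ is the curvature term of $\Sigma^+$, which acts on that factor only. We identify the Clifford bundles of the metrics $g_i$ by the standard isometries. All background coefficients then converge smoothly, and the constants below are independent of $i$.

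\subsection{Pointwise Estimates}

From now on $\mu$ with no argument means $\mu(\Phi)$.

\begin{lm}\label{algebra}
The moment map vanishes exactly on spinors of the form $\phi\otimes\nu$. If $D_A\Phi=0$ and $\lambda^{-1}\le|\Phi|\le\lambda$, then, with constants depending only on $\lambda$,
\begin{enumerate}
\item[(i)] $|\mu\Phi|\ge c|\mu|$;
\item[(ii)] $|\mu(\mathcal R\Phi,\Phi)|\le C|\mathcal R||\mu|$;
\item[(iii)] $\big|\sum_j\mu(\nabla_j\Phi)\big|\le C|\nabla\Phi|\big(|\nabla\mu|+|\mu||\nabla\Phi|\big)$.
\end{enumerate}
\end{lm}

\begin{proof}
Work at one point. By the singular value decomposition, choose the frame of $W$ so that the $\Phi_\alpha$ are mutually orthogonal and $\Phi_1$ is the longest. Write $\Phi=\Phi_1\otimes\nu_1+\psi$. For $\alpha\ne\beta$ we have $\mu_{\alpha\beta}=\Phi_\alpha\bar\Phi_\beta$, so
\[
|\mu|^2=\sum_{\alpha\neq\beta}|\Phi_\alpha|^2|\Phi_\beta|^2,\qquad
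(\mu\Phi)_\alpha=\big(|\Phi|^2-|\Phi_\alpha|^2\big)\Phi_\alpha .
\]
The first formula shows that $|\mu|$ is comparable to $|\Phi||\psi|$, which proves the first assertion. The second gives $|\mu\Phi|\ge|\Phi_1|^2|\psi|$, which proves (i).

The bilinear map $\mu$ vanishes on the subspace $\Sigma^+\otimes\nu_1$, and $\mathcal R$ preserves that subspace. This gives (ii). It also bounds the left side of (iii) by $C|\nabla\Phi|\sum_{j,\,\alpha\ge2}|(\nabla_j\Phi)_\alpha|$. To estimate this sum, fix $\alpha\ge2$ and write
\[
(\nabla_j\Phi)_\alpha=t_j\Phi_1+\chi_j,\qquad t_j\in\R,\quad\chi_j\perp\Phi_1 .
\]
Differentiating \eqref{mu} gives
\[
(\nabla_j\mu)_{\alpha1}=\chi_j\bar\Phi_1+\im\big(\Phi_\alpha\overline{(\nabla_j\Phi)_1}\big),
\]
so $|\chi_j|\le C(|\nabla\mu|+|\mu||\nabla\Phi|)$. The $\alpha$-component of the Dirac equation is $(\sum_jt_je^j)\Phi_1=-\sum_je^j\chi_j$. Hence $|t||\Phi_1|\le\sum_j|\chi_j|$, and (iii) follows.
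\end{proof}

\section{Concentration of the Moment Map}\label{s4}

Let $\Delta=d^\star d$. Pairing \eqref{weitz} with $\Phi$ gives
\begin{equation}\label{norm}
\tfrac12\Delta|\Phi|^2+|\nabla\Phi|^2+\e^{-2}|\mu|^2=-\br\mathcal R\Phi,\Phi\kt .
\end{equation}
Also $\nabla^\star\nabla\mu=2\mu(\nabla^\star\nabla\Phi,\Phi)-2\sum_j\mu(\nabla_j\Phi)$. Pairing this with $\mu$ and using \eqref{mu} and \eqref{weitz} gives
\[
\tfrac12\Delta|\mu|^2+|\nabla\mu|^2+2\e^{-2}|\mu\Phi|^2=-2\Big\br\mu,\ \mu(\mathcal R\Phi,\Phi)+\sum_j\mu(\nabla_j\Phi)\Big\kt .
\]
Apply Lemma \ref{algebra}, and absorb $|\nabla\mu|$ by Young's inequality. Wherever $\lambda^{-1}\le|\Phi|\le\lambda$, we obtain
\begin{equation}\label{key}
\Delta|\mu|^2\le V|\mu|^2,\qquad V=C_1\big(1+|\nabla\Phi|^2\big)-c_1\e^{-2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{C}(a)]
Let $x\in\Omega$. Choose $\lambda$ so that $\lambda^{-1}\le|\Phi_i|\le\lambda$ near $x$ for large $i$. This fixes $C_1$ and $c_1$. Set $\delta=1/(3C_1)$. By the first assumption in \eqref{hyp}, there is a coordinate ball $B=\{|y|\le r\}$ about $x$ on which, for all large $i$,
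\[
h=|\Phi_0(x)|^2+2\delta-|\Phi_i|^2\qquad\text{satisfies}\qquad\delta\le h\le3\delta .
\]
Drop the index $i$, and put $v=\exp\big(s(|y|^2-r^2)/\e\big)$ for a constant $s>0$. By \eqref{norm} and direct calculation,
\[
\frac{\Delta h}{h}\ge2C_1|\nabla\Phi|^2-C,\qquad\qquad\frac{\Delta v}{v}\ge-C\Big(\frac{s^2}{\e^2}+\frac s\e\Big).
\]
Fix $s$ with $Cs^2\le c_1$. For small $\e$, the geometric mean $w=\sqrt{hv}$ then satisfies
\[
\frac{\Delta w}{w}=\frac12\Big(\frac{\Delta h}{h}+\frac{\Delta v}{v}\Big)+\frac14\big|d\log h-d\log v\big|^2>V .
\]
At a positive interior maximum of $|\mu|^2/w$ we would have $\Delta|\mu|^2\ge(\Delta w/w)|\mu|^2>V|\mu|^2$, contradicting \eqref{key}. So $|\mu|^2/w$ is largest on $\partial B$, where $w\ge\sqrt\delta$ and $|\mu|\le C$. Therefore
\[
|\mu|^2\le Cw\le Ce^{-3sr^2/8\e}\qquad\text{on }\{|y|\le r/2\}.
\]
Cover $K$ by finitely many such balls and use \eqref{SW}. The factor $\e^{-2}$ is absorbed by decreasing $c$.
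\end{proof}

\section{Bootstrapping}\label{s5}

In this section, balls are coordinate balls of radius at most one on which the metrics are $C^0$-close to the Euclidean metric, and $d^\star$ is Euclidean. We use two standard facts of gauge theory.

The first is Uhlenbeck's theorem \cite[Theorem 1.3]{Uhl}. In dimension three or four, a smooth connection on a ball with $\|F_A\|_{L^2}$ sufficiently small has a gauge in which $d^\star A=0$ and $\|A\|_{L^4}+\|\nabla A\|_{L^2}\le C\|F_A\|_{L^2}$. For an abelian group no smallness is needed.

The second is patching \cite[\S4.4.2]{DK}. Suppose a sequence of connections is bounded in $C^\infty$ near each point, in suitable local gauges. Then a subsequence converges in $C^\infty_{loc}$ after global gauge transformations.

\begin{lm}\label{coulomb}
There is $\eta>0$ with the following property. If $F^+_{A_i}$ is uniformly bounded on a ball $B$ and $\int_B|F_{A_i}|^2\le\eta$, then in Uhlenbeck's gauge $A_i$ is bounded in $L^{1,6}_{loc}(B)$. If $G$ is abelian, any bound on $\int_B|F_{A_i}|^2$ suffices.
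\end{lm}

\begin{proof}
In this gauge
\begin{equation}\label{elliptic}
(d^\star+d^+)A=F_A^+-(A\wedge A)^+ ,
\end{equation}
and the operator on the left has injective symbol. For a cutoff function $\chi$, the $L^3$ elliptic estimate gives
\[
\|\chi A\|_{L^{12}}\le C\|\nabla(\chi A)\|_{L^3}\le C\|A\|_{L^4}\|\chi A\|_{L^{12}}+C_\chi\big(\|F_A^+\|_{L^3}+\|A\|_{L^3}\big).
\]
The first term on the right is absorbed if $\eta$ is small, and is absent if $G$ is abelian. So $A$ is bounded in $L^{12}_{loc}$, and the right side of \eqref{elliptic} is bounded in $L^6_{loc}$. The interior estimate finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(b)]
Every point of $\Omega$ lies in a ball $B$ to which Lemma \ref{coulomb} applies for large $i$. In dimension three this follows from (a). In Case (III) it follows from (a) and \eqref{hyp}. In Case (IV) it follows from (a) if $A_i$ converges strongly in $L^{1,2}_{loc}$, as it does under the hypothesis of \cite{Parker}. Under \eqref{hyp} alone, use Proposition \ref{nobubble}.

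Suppose $A_i$ is bounded in $L^{k,6}_{loc}(B)$ for some $k\ge1$. This space is an algebra and $\Phi_i$ is uniformly bounded, so the Dirac equation bounds $\Phi_i$ in $L^{k+1,6}_{loc}$. Thus $\mu(\Phi_i)$ is bounded in $L^{k+1,6}_{loc}$. On any smaller ball, interpolation and (a) give
\begin{equation}\label{interp}
\|\mu(\Phi_i)\|_{L^{k,6}}\le C\|\mu(\Phi_i)\|_{L^6}^{1/(k+1)}\|\mu(\Phi_i)\|_{L^{k+1,6}}^{k/(k+1)}\le C_ke^{-c_k/\e_i}.
\end{equation}
By \eqref{SW}, $F^+_{A_i}$ is bounded in $L^{k,6}_{loc}$. Then \eqref{elliptic} bounds $A_i$ in $L^{k+1,6}_{loc}$. By induction, $(\Phi_i,A_i)$ is bounded in $C^\infty_{loc}(B)$.

By patching, every subsequence has a further subsequence along which gauge transforms $(\Phi_i',A_i')=u_i(\Phi_i,A_i)$ converge in $C^\infty_{loc}(\Omega)$. Locally $du_i=u_iA_i-A_i'u_i$, so $u_i$ is bounded in $L^{1,4}_{loc}$ by \eqref{hyp}. A weak limit of $u_i$ carries $(\Phi_0,A_0)$ to the smooth limit. Any two smooth limits are therefore related by a gauge transformation, which is smooth by the same identity. Since the $C^\infty_{loc}$ topology is metrizable, the whole sequence converges modulo gauge. Finally, (a) gives $F^+_{A_0}=0$.
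\end{proof}

\section{The Deformation Equation}\label{s6}

It remains to prove (c). We start from the gauge of (b) and omit the index $i$. A sequence of sections over $\overline U$ is called {\bf negligible} if each of its $C^k$ norms is $O(e^{-c_k/\e})$ for some $c_k>0$. By \eqref{interp}, $\mu(\Phi)$ is negligible.

\subsection{Choice of Gauge}

By Lemma \ref{algebra}, $\Phi_0=\phi_0\otimes\nu$, where $\nu$ is a local unit section of a line bundle $\ell\subset W$. Split $\mathfrak{so}(W)=\mathfrak{so}(\ell^\perp)\oplus\mathfrak m$, and identify $\mathfrak m$ with $\ell^\perp$ by $\xi\mapsto\xi\nu$. Write
\[
\Phi=\phi\otimes\nu+\psi,\qquad A=\hat A+b,
\]
where $\psi\in\Gamma(\Sigma^+\otimes\ell^\perp)$, $\hat A$ preserves $\ell$, and $b\in\Omega^1(\mathfrak m)$. Since $[\mathfrak m,\mathfrak m]\subset\mathfrak{so}(\ell^\perp)$, the $\ell^\perp$- and $\mathfrak m$-components of \eqref{SW} are exactly
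\begin{equation}\label{odd}
D_{\hat A}\psi+b\,\phi=0,\qquad\e^2\gamma(d_{\hat A}b)=\im(\psi\bar\phi).
\end{equation}

\begin{lm}\label{gauge}
The connection $A_0$ preserves $\ell$. After gauge transformations tending to the identity in $C^\infty(\overline U)$, we have for large $i$
\begin{equation}\label{slice}
\e^2d_{\hat A}^\star b=\re(\psi\bar\phi).
\end{equation}
\end{lm}

\begin{proof}
The top eigenline of $\Phi^\star\Phi\in\operatorname{End}(W)$ converges smoothly to $\ell$. Rotate it onto $\ell$ by $e^\xi$ with $\xi\in\Gamma(\mathfrak m)$ small. Then $\re(\psi\bar\phi)=0$, so $\psi\bar\phi$ is a component of $\mu$, and $\psi$ is negligible. By the first equation of \eqref{odd}, so is $b$. In the limit, $A_0$ preserves $\ell$.

Thus \eqref{slice} already holds up to a negligible error, which we now remove. For $\xi\in\Gamma(\mathfrak m)$, let $\mathcal C(\xi)$ be the value of $\re(\psi\bar\phi)-\e^2d^\star_{\hat A}b$ on the configuration $e^\xi(\Phi,A)$. For $k\ge3$, this defines a map $L^{k+2,2}\cap L^{1,2}_0\to L^{k,2}$ over $U$, whose second derivative is uniformly bounded on the unit ball. The value $\mathcal C(0)$ is negligible, and $\mathcal C'(0)$ differs from
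\[
L=\e^2d^\star_{\hat A}d_{\hat A}+|\phi|^2
\]
by an operator with negligible coefficients.

Integration by parts gives $\|\xi\|_{L^2}\le C\|L\xi\|_{L^2}$. Elliptic estimates for the Dirichlet problem then give $\|L^{-1}\|\le C\e^{-N}$ for some $N=N(k)$. Hence $\xi\mapsto\xi-L^{-1}\mathcal C(\xi)$ is a contraction of the ball of radius $\e^{N+1}$, and its fixed point is exponentially small. The fixed point is smooth by elliptic regularity. By uniqueness, the fixed points for any two values of $k$ agree when $i$ is large, so they form a negligible sequence.
\end{proof}

\subsection{The Concentration Property}

Let $\mathcal T=\Lambda^1$ in dimension four and $\mathcal T=\Lambda^0\oplus\Lambda^1$ in dimension three. For a covector $\xi$ and $b\in\mathcal T$, the Clifford product $\xi b$ acts on $\Sigma^+$ as an element of $\HH_M$ of norm $|\xi||b|$. So $\mathbf d=\sum_je^j\nabla_j$ is a Dirac operator from $\mathcal T$ to $\HH_M$. On one-forms, $\mathbf db=d^\star b+\gamma(db)$.

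\begin{proof}[Proof of Theorem \ref{C}(c)]
With the usual gauge-fixing term, the linearization of \eqref{SW} at $(\Phi_0/\e,A_0)$ is $D+\e^{-1}\cA$, where $D=D_{A_0}\oplus\mathbf d_{A_0}$ and
\[
\cA(\ph,a)=\Big(a\,\Phi_0,\ -\big(\ph_\alpha\bar\Phi_{0,\beta}-\ph_\beta\bar\Phi_{0,\alpha}\big)_{\alpha\beta}\Big).
\]
These are formed with the metric $g_i$. Set
\[
\fN=(\Sigma^+\otimes\ell)\oplus\big(\mathcal T\otimes\mathfrak{so}(\ell^\perp)\big),\qquad
\fH=(\Sigma^+\oplus\mathcal T)\otimes\ell^\perp ,
\]
and split the target in the same way. The splitting is preserved by $\sigma$, and it is parallel by Lemma \ref{gauge}. The map $\cA$ vanishes on $\fN$. On $\fH$ it equals $\cA_{\phi_0}$, where
\[
\cA_\phi(\ph,b)=(b\,\phi,\ -\ph\bar\phi).
\]
This map multiplies lengths by $|\phi|$, so $\Lambda=|\Phi_0|$. It satisfies \eqref{conc} for every $\phi$, because
\[
\big\br\sigma(\xi)(\ph,b),\ \cA_\phi(\ph',b')\big\kt=-\br\ph,\xi b'\phi\kt-\br\ph',\xi b\,\phi\kt
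\]
is symmetric in the two arguments.

Now $\pi\fq=(\psi/\e,b)$, and \eqref{odd} and \eqref{slice} together say that
\[
\big(D_{\hat A}\oplus\mathbf d_{\hat A}+\e^{-1}\cA_\phi\big)\pi\fq=0 .
\]
This is \eqref{nonlinear}, with $f=D(\fq-\pi\fq)\in\Gamma(\fN)$ and
\[
Q_1(\fq)=\cA_{(\phi-\phi_0)/\e}+\sum_j\sigma(e^j)(\hat A-A_0)_j .
\]
The map $Q_1$ is linear in $\fq$, and $\e Q_1(\fq)\to0$ in $C^\infty(\overline U)$ by (b). Theorem \ref{A} and Corollary \ref{B} now apply.
\end{proof}

\begin{rem}
The two further conditions of \cite[Corollary 1.2]{Parker} are not needed, but they can be met. The $L^{1,n}$ condition is immediate. The first term of $Q_1$ satisfies \eqref{conc}. The second vanishes in the abelian cases, and in the others it disappears when $D$ is formed with the connection $\hat A$.
\end{rem}

\appendix
\section{Absence of Bubbling in Four Dimensions}\label{app}

Balls and $\eta$ are as in Section \ref{s5}. The proof uses only Theorem \ref{C}(a), identity \eqref{norm} and Lemma \ref{coulomb}.

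\begin{prop}\label{nobubble}
In dimension four, under \eqref{hyp}, each point of $\Omega$ is the center of a ball $B$ with $\int_B|F_{A_i}|^2\le\eta$ for all large $i$.
\end{prop}

\begin{proof}
Suppose this fails at the center of a ball $B_R(0)\Subset\Omega$. Among the balls $B_r(y)\subset B_R(0)$ with $\int_{B_r(y)}|F_{A_i}|^2\ge\eta$, choose $B_{r_i}(y_i)$ to minimize $r/(R-|y|)$. Along a subsequence, the minimum tends to zero and $y_i$ converges. By minimality, $B_{r_i/3}(y)$ has energy less than $\eta$ whenever $|y-y_i|\le\frac12(R-|y_i|)$.

Dilate by $r_i^{-1}$ about $y_i$. The domains exhaust a flat $\R^4$. The total energy is bounded, the unit ball has energy at least $\eta$, and each ball of radius $\frac13$ eventually has energy less than $\eta$. Moreover $F^+_{A_i}\to0$ uniformly by (a). By Lemma \ref{coulomb}, a subsequence converges in local Coulomb gauges, first in $C^0$ and then, by \eqref{elliptic}, in $L^{1,2}$. Thus $|F_{A_i}|^2$ converges in $L^1_{loc}$ to a non-zero integrable function $e$ on $\R^4$. Locally, $e=|F_A|^2$ for a smooth anti-self-dual connection $A$.

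After dilation, $|\Phi_i|$ converges locally uniformly to a positive constant, and \eqref{norm} gives
\[
2|\nabla\Phi_i|^2\le-\Delta|\Phi_i|^2+Cr_i^2 .
\]
Integrating against a cutoff function shows that $\nabla\Phi_i\to0$ in $L^2_{loc}$. So each local limit $A$ has a non-zero parallel section of $\HH\otimes W$, and hence of $W$. It therefore reduces to $\mathrm{SO}(m-1)$, which is abelian since $m\le3$. Its curvature is then an ordinary closed anti-self-dual form, whose components are harmonic. Thus $e$ is non-negative, subharmonic and integrable on $\R^4$. The mean value inequality forces $e=0$, a contradiction.
\end{proof}

\end{document}
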